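\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,stmaryrd,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Lt}{\mathcal{L}[[t]]}
\newcommand{\den}[1]{\llbracket #1\rrbracket}
\newcommand{\dent}[1]{\llbracket #1\rrbracket_t}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\fold}{\mathrm{fold}}
\newcommand{\Halt}{\mathrm{Halt}}
\newcommand{\oc}{{!}}
\newcommand{\loli}{\multimap}
\newcommand{\pc}{\mathbin{;}}
\newcommand{\qubit}{\mathbf{qubit}}
\newcommand{\bit}{\mathbf{bit}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\Skip}{\mathtt{skip}}
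\newcommand{\Split}{\mathtt{split}}
\newcommand{\meas}{\mathtt{meas}}
\newcommand{\new}{\mathtt{new}}
\newcommand{\inj}{\mathtt{in}}
\newcommand{\Let}[3]{\mathtt{let}\ #1=#2\ \mathtt{in}\ #3}
\newcommand{\Rec}[2]{\mathtt{letrec}\ f\,x=#1\ \mathtt{in}\ #2}
\newcommand{\Match}[1]{\mathtt{match}\ #1\ \mathtt{with}\ (x_b\colon N_b)_b}

\begin{document}

\title{\bf Adequacy for the Quantum Lambda Calculus\\ by Counting Steps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pagani, Selinger and Valiron proved that their model of the quantum lambda
calculus is adequate: the denotation of a program is its probability of
halting. Their proof approximates programs by terminating ones, and needs a
normalization theorem for the approximants. In this paper, we give a proof
that needs neither. We interpret the calculus in formal power series over the
same model, so that each reduction step contributes one factor $t$. Soundness
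then determines the series coefficient by coefficient, and the theorem follows
by setting $t=1$. The argument also gives adequacy at all types and the
distribution of the running time.
\end{abstract}

\section{Introduction}

The quantum lambda calculus combines quantum data with higher-order functions,
lists and recursion. Pagani, Selinger and Valiron~\cite{PSV} interpreted it in
a category of infinite matrices of completely positive maps. Their main result
is that, for every closed term $M$ of unit type, the denotation $\den{M}$
equals the probability $\Halt(M)$ that $M$ reaches a value.

One inequality follows from soundness, which says that the denotation of a
term is the average of the denotations of its reducts. The difficulty lies in
the other one, because the soundness equations have many solutions. For
example, the program $\Rec{f\,x}{f\,\Skip}$ returns to itself in two steps,
and all that soundness says about its denotation $z$ is that $z=z$.

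We know of three ways around this difficulty. The first is that of~\cite{PSV},
which follows Hasuo and Hoshino~\cite{HH}. One extends the language with
bounded recursion and a divergent constant, carries soundness over to the
extension, and proves that bounded terms are strongly normalizing. One then
shows that they approximate general terms, both denotationally and
operationally. The second goes through the adequate game model of
Clairambault, de Visme and Winskel~\cite{CVW}, which is related to the matrix
model by an interpretation-preserving functor~\cite{CV}; here the games have
to be built first. The third is due to Tsukada and Asada~\cite{TA}, for a
related model and a language with recursive types. They bound duplication
instead of recursion, so that termination follows from a size measure, but
they still need approximants and additional reduction rules to control them.

\medskip\noindent{\bf Our contribution.}\quad
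We change the soundness equations so that they have only one solution. Let $t$
be a formal variable, and multiply the interpretation of each elimination rule
and of \texttt{letrec} by $t$. This defines a power series $\dent{M}$ whose
coefficients add up to $\den{M}$. The usual soundness calculation now gives
\[
  \dent{P}\;=\;t\sum_{P\to_p P'}p\,\dent{P'}
\]
for every machine state $P$ that is not a value. The coefficient of $t^{n+1}$
on the left is determined by coefficients of $t^n$ on the right, so adequacy
follows by induction on $n$. In the example, the equation becomes $z=t^2z$,
which forces $z=0$. It matters that $t$ is formal: the model has infinite
elements, and for a real $t\in(0,1)$ the same equation would allow $z=\infty$.

There is no auxiliary language, approximation relation, normalization theorem
or logical relation. The only work beyond substitution and soundness is
Lemma~\ref{lem:erase} and the induction in Theorem~\ref{th:runs}.
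From~\cite{PSV} we take only what the statement refers to: the language, the
category with its structure maps, and the interpretation. Every fact about
terms is proved below, as is the universal property of the exponential.

Recording time in a model is an old idea. It underlies Escard\'o's metric
model of PCF~\cite{Esc} and the guarded models that followed it~\cite{MP}. In
quantitative semantics, de Carvalho~\cite{dC} reads execution time from
denotations, and Laird et al.~\cite{LMMP} count steps by inserting weights in
programs. The closest construction to ours is that of Dal Lago, Fiorillo and
Pistone~\cite{DFP}, where a formal variable counts the probabilistic choices
of a recursion scheme. Series for first-order quantum programs appear
in~\cite{Mag,Gao}, and the uniqueness principle that we use is the classical
one for proper linear systems~\cite{KS}. What we add is the observation that
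such a counter, attached to every step, replaces the whole approximation
argument in the adequacy proof.

\medskip\noindent{\bf Outline.}\quad
Sections~\ref{sec:background} and~\ref{sec:qlc} recall the category and the
language. Section~\ref{sec:sem} defines the power series interpretation and
shows that it is sound. Adequacy is deduced in Section~\ref{sec:adequacy}.

\section{Background}\label{sec:background}

We write $f\pc g$ for composition in diagrammatic order, and we suppress the
associativity, unit and symmetry isomorphisms of the tensor.

\subsection{Matrices of completely positive maps}

Let $\LL$ be the category $\overline{\mathbf{CPMs}}{}^{\oplus}$ of~\cite{PSV}.
An object is a family of pairs $(n_a,G_a)$, where $G_a$ is a group of
permutations of the standard basis of $\C^{n_a}$. A morphism is a matrix. Its
$(a,b)$ entry lies in the D-completion of the cone of completely positive maps
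$\C^{n_a\times n_a}\to\C^{n_b\times n_b}$ that are invariant under $G_a$ and
$G_b$. The D-completion of a poset is a dcpo containing it, to which every
Scott-continuous map from the poset to a dcpo extends uniquely~\cite{ZF}. In
this way the operations on completely positive maps, and their laws, extend to
the completed cones. Composition is matrix multiplication, the tensor is taken
entrywise, and a biproduct is a disjoint union of families. This construction
gives $\LL$ the following structure.
\begin{itemize}
\item[(S1)] Each homset is a dcpo with least element $0$, with continuous
  addition and multiplication by non-negative reals. Composition and tensor
  are linear and continuous in each argument. Hence countable sums exist, can
  be rearranged, and distribute over composition and tensor. The scalars are
  $\LL(1,1)=[0,\infty]$.
\item[(S2)] $\LL$ is compact closed, so that currying $\Lambda$ and evaluation
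  $\ev$ are obtained by composing and tensoring with fixed morphisms. It has
  countable biproducts, with $\iota_i\pc\pi_j=\delta_{ij}\,\id$ and
  $\sum_i\pi_i\pc\iota_i=\id$.
\end{itemize}
A linear map $K:\C^n\to\C^m$ gives a morphism $\widehat K:\rho\mapsto K\rho
K^*$ between one-element families with trivial groups. The assignment
$K\mapsto\widehat K$ preserves composition and tensor, and
$\widehat{\alpha K}=|\alpha|^2\widehat K$.

\subsection{The exponential}

The exponential is $\oc A=\bigoplus_{k\ge0}A^{\odot k}$, where
$e_k:A^{\odot k}\to A^{\otimes k}$ is the equalizer of the $k!$ symmetries
(compare~\cite{MTT}). The average $s_k$ of these symmetries factors as
$r_k\pc e_k$, and then $e_k\pc r_k=\id$. Put $d_k=\pi_k\pc e_k$ and
$\bar d_k=r_k\pc\iota_k$. Dereliction is $d=d_1$, weakening is $w=d_0$, and
contraction $c:\oc A\to\oc A\otimes\oc A$ is characterized by the last of the
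following equations:
\begin{equation}\label{eq:bang}
  \bar d_j\pc d_k=\delta_{jk}\,s_k,\qquad
  \textstyle\sum_k d_k\pc\bar d_k=\id,\qquad
  c\pc(d_i\otimes d_j)=d_{i+j}.
\end{equation}
By the second equation, a morphism into a tensor power of $\oc A$ is
determined by its composites with the tensor products of the $d_k$. Testing in
this way shows that $(\oc A,c,w)$ is a commutative comonoid. We also write $c$
and $w$ for the structure of any commutative comonoid $D$, and
$c_k:D\to D^{\otimes k}$ for its iterated comultiplication. The
\emph{promotion} of $f:D\to A$ is
\begin{equation}\label{eq:prom}
  f^\dagger=\textstyle\sum_k c_k\pc f^{\otimes k}\pc\bar d_k\;:\;D\to\oc A .
\end{equation}

\begin{lemma}\label{lem:prom}
$f^\dagger$ is the unique comonoid morphism with $f^\dagger\pc d=f$. It is
continuous in $f$, and $h\pc f^\dagger=(h\pc f)^\dagger$ for every comonoid
morphism $h$.
\end{lemma}

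\begin{proof}
Since $c_k\pc f^{\otimes k}$ is invariant under the symmetries,
$f^\dagger\pc d_k=c_k\pc f^{\otimes k}$. For $k=0,1$, this says that
$f^\dagger\pc w=w$ and $f^\dagger\pc d=f$. Both $f^\dagger\pc c$ and
$c\pc(f^\dagger\otimes f^\dagger)$ give $c_{i+j}\pc f^{\otimes(i+j)}$ when
followed by $d_i\otimes d_j$, so they are equal. If $g$ is a comonoid morphism
with $g\pc d=f$, then $g\pc d_k=g\pc c_k\pc d^{\otimes k}=c_k\pc
f^{\otimes k}$, so $g=f^\dagger$. The last claim follows from uniqueness, and
continuity from~\eqref{eq:prom}.
\end{proof}

\section{The quantum lambda calculus}\label{sec:qlc}

Types, terms and values are as follows, where $b$ ranges over $\{0,1\}$ and
type annotations are omitted.
\begin{align*}
A,B,C&::=\qubit\mid 1\mid A\loli B\mid\oc(A\loli B)\mid A\otimes B
   \mid A\oplus B\mid A^\ell\\
M,N&::=x\mid\kappa\mid\lambda x.M\mid M\otimes N\mid\inj_b\,M\mid MN
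   \mid\Let{\Skip}{M}{N}\mid\Let{x\otimes y}{M}{N}\\
   &\qquad\mid\Match{M}\mid\Rec{M}{N}\\
V,W&::=x\mid\kappa\mid\lambda x.M\mid V\otimes W\mid\inj_b\,V
\end{align*}
Let $\bit=1\oplus1$ and $\underline b=\inj_b\,\Skip$. The constants
$\kappa:A_\kappa$ are $\Skip:1$, $\Split:A^\ell\loli1\oplus(A\otimes A^\ell)$,
$\meas:\qubit\loli\bit$, $\new:\bit\loli\qubit$, and the unitary gates
$U:\qubit^{\otimes n}\loli\qubit^{\otimes n}$.

A type is \emph{linear} if it is not of the form $\oc A$. The typing rules are
in Table~\ref{tab:rules}, whose last column is explained in
Section~\ref{sec:sem}. The context $\Theta$ is arbitrary, $\Gamma$ and
$\Sigma$ contain only linear types, and $\oc\Delta$ contains none. A typed
term always comes with a chosen derivation; we will not need derivations to be
unique.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{@{}llll@{}}
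\toprule
Rule & Premises & Conclusion & Denotation\\
\midrule
ax & $A$ linear & $\oc\Delta,x:A\vdash x:A$ & $w\otimes\id$\\
axd & & $\oc\Delta,x:F\vdash x:A\loli B$ & $w\otimes d$\\
const & & $\oc\Delta\vdash\kappa:A_\kappa$ & $w\pc\lceil\kappa\rceil$\\
p & $\oc\Delta\vdash V:A\loli B$ & $\oc\Delta\vdash V:F$ & $\phi^\dagger$\\
$\loli_I$ & $\Theta,x:A\vdash M:B$ & $\Theta\vdash\lambda x.M:A\loli B$
  & $\Lambda\phi$\\
$\otimes_I$ & $\oc\Delta,\Gamma\vdash M:A$;\quad $\oc\Delta,\Sigma\vdash N:B$
  & $\oc\Delta,\Gamma,\Sigma\vdash M\otimes N:A\otimes B$
  & $\phi\boxtimes\psi$\\
$\oplus_I$ & $\Theta\vdash M:A_b$ & $\Theta\vdash\inj_b\,M:A_0\oplus A_1$
  & $\phi\pc\iota_b$\\
list & $\Theta\vdash M:1\oplus(A\otimes A^\ell)$ & $\Theta\vdash M:A^\ell$
  & $\phi\pc\fold$\\
\midrule
$\loli_E$ & $\oc\Delta,\Gamma\vdash M:A\loli B$;\quad
  $\oc\Delta,\Sigma\vdash N:A$
  & $\oc\Delta,\Gamma,\Sigma\vdash MN:B$ & $t\,(\phi\boxtimes\psi)\pc\ev$\\
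$1_E$ & $\oc\Delta,\Gamma\vdash M:1$;\quad $\oc\Delta,\Sigma\vdash N:C$
  & $\oc\Delta,\Gamma,\Sigma\vdash\Let{\Skip}{M}{N}:C$
  & $t\,(\phi\rhd\psi)$\\
$\otimes_E$ & $\oc\Delta,\Gamma\vdash M:A\otimes B$;
  & $\oc\Delta,\Gamma,\Sigma\vdash\Let{x\otimes y}{M}{N}:C$
  & $t\,(\phi\rhd\psi)$\\[-2pt]
  & $\oc\Delta,\Sigma,x:A,y:B\vdash N:C$\\
$\oplus_E$ & $\oc\Delta,\Gamma\vdash M:A_0\oplus A_1$;
  & $\oc\Delta,\Gamma,\Sigma\vdash\Match{M}:C$
  & $t\,(\phi\rhd[\psi_0,\psi_1])$\\[-2pt]
  & $\oc\Delta,\Sigma,x_b:A_b\vdash N_b:C$\quad$(b=0,1)$\\
rec & $\oc\Delta,f:F,x:A\vdash M:B$;
  & $\oc\Delta,\Sigma\vdash\Rec{M}{N}:C$
  & $t\,(Y(t\phi)\rhd\psi)$\\[-2pt]
  & $\oc\Delta,\Sigma,f:F\vdash N:C$\\
\bottomrule
\end{tabular}
\caption{\footnotesize Typing rules and their interpretation. Here $F$ is
$\oc(A\loli B)$, the first premise has denotation $\phi$, and the others have
denotations $\psi$ or $\psi_b$.}\label{tab:rules}
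\end{table}

We write $Q$ for a context in which every variable has type $\qubit$. By
induction on derivations, the free variables of a typed term belong to its
context and include all the linear ones. So if $Q\vdash M:A$, they are exactly
the variables of $Q$.

\begin{lemma}[Values]\label{lem:values}
The last rule of a derivation of $Q\vdash V:A$ is ax if $A=\qubit$, const if
$A=1$, const or $\loli_I$ if $A$ is a linear arrow, and p if $A$ is not
linear. For a tensor, a sum or a list type, it is respectively $\otimes_I$,
$\oplus_I$ or list, applied to values. For const and p, the context $Q$ is
empty.
\end{lemma}

\begin{proof}
The five lower rules never type a value. In the context $Q$, the rule axd does
not apply, and ax only gives $\qubit$. The remaining rules are distinguished
by the types of their conclusions.
\end{proof}

\subsection{Operational semantics}

We label each step $M\xrightarrow{K}M'$ with the linear map $K$ that it
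applies to the quantum state. The classical steps have $K=\id$:
\begin{gather*}
(\lambda x.N)V\to N\{V/x\},\qquad
\Let{\Skip}{\Skip}{N}\to N,\qquad
\Split\,V\to V,\\
\Let{x\otimes y}{V\otimes W}{N}\to N\{V/x,W/y\},\qquad
\Match{\inj_a V}\to N_a\{V/x_a\},\\
\Rec{M}{N}\to N\{(\lambda x.\Rec{M}{M})/f\}.
\end{gather*}
The quantum steps, for $b=0,1$ and a fresh variable $y$, are
\[
U(x_1\otimes\dots\otimes x_n)\xrightarrow{U}x_1\otimes\dots\otimes x_n,\qquad
\new\,\underline b\xrightarrow{\ket b}y,\qquad
\meas\,x\xrightarrow{\bra b}\underline b .
\]
Each step may take place in an evaluation context, with $K$ extended by the
identity on the other qubits:
\begin{align*}
E::={}&[\,]\mid EN\mid VE\mid E\otimes N\mid V\otimes E\mid\inj_b\,E
  \mid\Let{\Skip}{E}{N}\\
  &\mid\Let{x\otimes y}{E}{N}\mid\Match{E}.
\end{align*}

\begin{definition}
A \emph{closure} of type $A$ is a pair $P=[q,M]$, where $Q\vdash M:A$ and $q$
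is a unit vector in $\bigotimes_{x\in Q}\C^2$. It is a \emph{value} if $M$ is
one. If $M\xrightarrow{K}M'$ and $p=\|Kq\|^2>0$, we write
$[q,M]\to_p[Kq/\sqrt p,M']$. A \emph{run} of $P$ is a finite reduction
sequence $r$ from $P$ to a value $P_r$. Its length is $n(r)$, and $p(r)$ is
the product of its probabilities. Finally, $\Halt(P)=\sum_r p(r)$, and
$\Halt(M)=\Halt([1,M])$ for a closed term $M$.
\end{definition}

These are the total closures of~\cite{PSV} and their reductions, except that
we index qubits by variables instead of using a linking function, and we omit
steps of probability $0$. Neither convention affects $\Halt$.

\section{Denotational semantics}\label{sec:sem}

\subsection{Formal power series}

The category $\Lt$ has the same objects as $\LL$. Its morphisms $A\to B$ are
the formal series $f=\sum_{n\ge0}f_nt^n$ with $f_n\in\LL(A,B)$. Order, sums
and currying are defined coefficientwise, and
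\[
  (f\pc g)_n=\sum_{i+j=n}f_i\pc g_j,\qquad
  (f\otimes g)_n=\sum_{i+j=n}f_i\otimes g_j .
\]
Multiplication by $t$ commutes with composition and tensor on either side. We
regard the morphisms of $\LL$ as constant series.

By comparing coefficients, $\Lt$ is symmetric monoidal and satisfies (S1),
except that its scalars are series. The rest of the structure, namely (S2)
and~\eqref{eq:bang}, consists of equations between constant series, so it
holds in $\Lt$ too. We define promotion in $\Lt$ by~\eqref{eq:prom}, and
Lemma~\ref{lem:prom} holds there with the same proof.

\subsection{The interpretation}

Types denote objects, for which we use the same names. The object $\qubit$ is
the one-element family of dimension $2$, and
$A^\ell=\bigoplus_nA^{\otimes n}$, with the evident isomorphism
$\fold:1\oplus(A\otimes A^\ell)\to A^\ell$. A context denotes the tensor
product of its types, so that $\oc\Delta$ denotes a commutative comonoid $D$.
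We set $\lceil\Skip\rceil=\id_1$ and
\[
\lceil\Split\rceil=\Lambda(\fold^{-1}),\quad
\lceil\meas\rceil=\Lambda\bigl(\textstyle\sum_b\widehat{\bra b}\pc\iota_b\bigr),
\quad
\lceil\new\rceil=\Lambda\bigl(\textstyle\sum_b\pi_b\pc\widehat{\ket b}\bigr),
\quad
\lceil U\rceil=\Lambda\widehat U .
\]
The binary rules share $D$ between their premises. For
$\phi:D\otimes\Gamma\to X$, $\psi:D\otimes\Sigma\to Z$ and
$\psi':D\otimes X\otimes\Sigma\to Z$, let
\[
\phi\boxtimes\psi=(c\otimes\id)\pc(\phi\otimes\psi),\qquad
\phi\rhd\psi'=(\phi\boxtimes\id_{D\otimes\Sigma})\pc\psi' .
\]
Case distinction is $[\psi_0,\psi_1]=\sum_b(\pi_b\otimes\id)\pc\psi_b$. For
recursion, given $\phi:D\otimes\oc(A\loli B)\otimes A\to B$, let
\[
y_0=0^\dagger,\qquad y_{n+1}=(\Lambda(y_n\rhd\phi))^\dagger,\qquad
Y(\phi)=\textstyle\sup_ny_n .
\]
The sequence increases, because all the operations are monotone and $y_0$ is
the least promotion. By continuity,
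\begin{equation}\label{eq:fix}
  Y(\phi)=(\Lambda(Y(\phi)\rhd\phi))^\dagger .
\end{equation}

\begin{definition}
For $\Theta\vdash M:A$, the series $\dent{M}\in\Lt(\Theta,A)$ is defined by
Table~\ref{tab:rules}. The morphism $\den{M}\in\LL(\Theta,A)$ is defined by
the same table with every factor $t$ deleted. For a closure, we put
$\dent{[q,M]}=\widehat q\pc\dent{M}$ and
$\den{[q,M]}=\widehat q\pc\den{M}$, viewing $q$ as a linear map out of $\C$.
\end{definition}

\begin{remark}
The morphism $\den{M}$ is the denotation of~\cite{PSV}. There, $\phi^\dagger$
is written in the standard way as $\mathrm{dig}\pc m\pc\oc\phi$, and the
iteration for \texttt{letrec} starts from $0^\dagger$ and continues with
$y_n\rhd(\Lambda\phi)^\dagger$. This is our $y_{n+1}$ by
Lemma~\ref{lem:prom}, since $c\pc(\id\otimes y_n)$ is a comonoid morphism. We
take $m$ to be the canonical map of the Lafont structure. (The coordinates
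displayed for $m$ in the arXiv version of~\cite{PSV} are misprinted: for
instance, every coordinate of $m:1\to\oc1$ must be $1$.)
\end{remark}

For a series $f$, let $f(1)=\sum_nf_n$. This sum always exists in $\LL$.

\begin{lemma}[Erasure]\label{lem:erase}
$\dent{M}(1)=\den{M}$.
\end{lemma}

\begin{proof}
By (S1), the map $f\mapsto f(1)$ preserves composition, tensor, countable sums
and suprema of chains. It fixes constant series, and $(tf)(1)=f(1)$. Each
clause of Table~\ref{tab:rules}, including promotion and $Y$, is built from
its premises and constant series by these four operations and multiplication
by $t$. The claim follows by induction on the derivation.
\end{proof}

\subsection{The soundness theorem}

The two statements of this section are the usual ones, and so are their
proofs, apart from the factor $t$. We first note that the clauses are natural
in the context. Let $h:D'\to D$ be a comonoid morphism, and let $g$ and $g'$
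be arbitrary. Then
\begin{equation}\label{eq:nat}
\begin{gathered}
h\pc w=w,\qquad h\pc\phi^\dagger=(h\pc\phi)^\dagger,\qquad
g\pc\Lambda\phi=\Lambda((g\otimes\id)\pc\phi),\\
(h\otimes g\otimes g')\pc(\phi\boxtimes\psi)
  =((h\otimes g)\pc\phi)\boxtimes((h\otimes g')\pc\psi),\\
(h\otimes g\otimes g')\pc(\phi\rhd\psi)
  =((h\otimes g)\pc\phi)\rhd((h\otimes\id\otimes g')\pc\psi),\\
h\pc Y(\phi)=Y((h\otimes\id)\pc\phi).
\end{gathered}
\end{equation}
The two middle lines follow from $h\pc c=c\pc(h\otimes h)$. The last one
follows from the others, by induction for each $y_n$ and then by continuity.
Precomposition also commutes with $[-,-]$, with postcomposition and with
multiplication by $t$.

\begin{lemma}[Weakening and substitution]\label{lem:subst}\leavevmode
\begin{itemize}
\item[(a)] If $\Theta\vdash M:B$ has series $\phi$ and $z$ is fresh, then
  $\Theta,z:\oc A\vdash M:B$ has a derivation with series $\phi\otimes w$.
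\item[(b)] If $\Theta,x:A\vdash M:B$ and $Q\vdash V:A$ have disjoint contexts
  and series $\phi$ and $v$, then $\Theta,Q\vdash M\{V/x\}:B$ has a derivation
  with series $(\id\otimes v)\pc\phi$.
\end{itemize}
\end{lemma}

\begin{proof}
If $A$ is not linear in (b), then by Lemma~\ref{lem:values} the context $Q$ is
empty and $v=v_0^\dagger$, where $v_0$ is the series of the premise of p. So
in both parts we precompose $\phi$ with a morphism that is a comonoid morphism
on the non-linear part of the context. We prove (a), and then (b), by
induction on the derivation of $M$.

For a rule with premises, \eqref{eq:nat} moves the precomposition to the
premises. A non-linear variable belongs to all of them, and a linear one to
those that contain its part of the context. We apply the induction hypothesis
to these premises, and then the same rule. For p, note that the context has no
linear variable, and that substitution sends values to values.

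For an axiom whose term is not the substituted variable, the variable being
added or removed is non-linear, and we use $h\pc w=w$. It remains to treat
$M=x$ in (b). For ax, we take the derivation of $V$ and weaken it by (a). For
axd, we do the same with the premise of p, since $v\pc d=v_0$.
\end{proof}

\begin{proposition}[Soundness]\label{prop:sound}
Let $Q\vdash M:A$, where $M$ is not a value. Then $M$ has one or two steps
$M\xrightarrow{K_i}M_i$, and there are derivations $Q_i\vdash M_i:A$ such that
\begin{equation}\label{eq:step}
  \dent{M}=t\sum_i\widehat{K_i}\pc\dent{M_i}.
\end{equation}
Consequently, every closure $P$ that is not a value satisfies
\begin{equation}\label{eq:sound}
  \dent{P}=t\sum_{P\to_pP'}p\,\dent{P'} .
\end{equation}
\end{proposition}

\begin{proof}
Equation~\eqref{eq:sound} follows from~\eqref{eq:step}, since
$\widehat q\pc\widehat K=\widehat{Kq}$, which is $p\,\widehat{q'}$ when
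$Kq=\sqrt p\,q'$ and is $0$ when $Kq=0$. We prove~\eqref{eq:step} by induction
on the derivation. In its last rule $D=1$, so that
$\phi\boxtimes\psi=\phi\otimes\psi$ and
$\phi\rhd\psi=(\phi\otimes\id)\pc\psi$. If that rule is list, we compose the
induction hypothesis with $\fold$. Otherwise, there are the following cases.

\smallskip\noindent\emph{Congruence.}
Suppose that $M=E[L]$, where $L$ is an immediate subterm and not a value. The
steps of $M$ are then those of $L$, whose context is a part of $Q$. The clause
for $M$ has the form $(\dent{L}\otimes\id)\pc g$, where $g$ depends only on
the rule and its other premises. The same rule types each $E[L_i]$, with the
same $g$. The induction hypothesis for $L$ gives
\[
\dent{M}=t\sum_i(\widehat{K_i}\otimes\id)\pc(\dent{L_i}\otimes\id)\pc g
        =t\sum_i\widehat{K_i\otimes\id}\pc\dent{E[L_i]}.
\]

In the remaining cases, the last rule is one of the five lower ones, and its
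subterms in evaluation position are values. By Lemma~\ref{lem:values}, $M$ is
then a redex. We write $v$ and $v'$ for the series of $V$ and $W$.

\smallskip\noindent\emph{Classical redexes.}
With $\psi$ the series of $N$, and $\psi_b$ that of $N_b$, we have
\begin{align*}
\dent{(\lambda x.N)V}&=t\,(\Lambda\psi\otimes v)\pc\ev
   =t\,(\id\otimes v)\pc\psi,\\
\dent{\Let{\Skip}{\Skip}{N}}&=t\,\psi,\\
\dent{\Let{x\otimes y}{V\otimes W}{N}}&=t\,(v\otimes v'\otimes\id)\pc\psi,\\
\dent{\Match{\inj_aV}}&=t\,((v\pc\iota_a)\otimes\id)\pc[\psi_0,\psi_1]
   =t\,(v\otimes\id)\pc\psi_a .
\end{align*}
By Lemma~\ref{lem:subst}(b), each right-hand side is $t$ times the series of
the reduct.

\smallskip\noindent\emph{Constants.}
If $\lceil\kappa\rceil=\Lambda g$, then $\dent{\kappa V}=t\,v\pc g$. For
$\Split$, we have $v=v_0\pc\fold$, where $v_0$ is the series of $V$ at the sum
type, and we get $t\,v_0$. For $U$, the value is a tensor of distinct
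variables, so $v=\id$ and we get $t\,\widehat U$. For $\new\,\underline b$, we
have $v=\iota_b$ and we get $t\,\widehat{\ket b}$. For $\meas\,x$, we have
$v=\id$ and we get $t\sum_b\widehat{\bra b}\pc\iota_b$. Since variables denote
identities and $\dent{\underline b}=\iota_b$, each of these
is~\eqref{eq:step}.

\smallskip\noindent\emph{Recursion.}
Let $M=\Rec{L}{N}$, with premises $f:\oc(B\loli C),x:B\vdash L:C$ of series
$\phi$, and $N$ of series $\psi$. Put $y=Y(t\phi)$, so that
$\dent{M}=t\,(y\otimes\id)\pc\psi$. The rule rec, with the derivation of $L$
used for both premises, gives
\[
  x:B\vdash\Rec{L}{L}:C\qquad\text{with series}\qquad t\,(y\otimes\id)\pc\phi .
\]
This is immediate if $B$ is linear. If it is not, we rename the bound $x$ and
weaken the first premise by the free one. By~\eqref{eq:nat}, this replaces $y$
with $w\pc y$, and $(w\pc y)\rhd\phi=(y\otimes\id)\pc\phi$ by the counit law.
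After $\loli_I$ and p, the closed value $W=\lambda x.\Rec{L}{L}$ therefore has
series $(\Lambda(y\rhd t\phi))^\dagger$, which is $y$ by~\eqref{eq:fix}.
Lemma~\ref{lem:subst}(b) now gives $\dent{M}=t\,\dent{N\{W/f\}}$.
\end{proof}

\section{Adequacy}\label{sec:adequacy}

From now on, reducts carry the derivations supplied by
Proposition~\ref{prop:sound}. A closure has at most two reducts, and hence
countably many runs.

\begin{theorem}\label{th:runs}
For every closure $P$, of any type,
\[
  \dent{P}=\sum_r p(r)\,t^{n(r)}\,\dent{P_r}
  \qquad\text{and}\qquad
  \den{P}=\sum_r p(r)\,\den{P_r},
\]
where $r$ ranges over the runs of $P$.
\end{theorem}

\begin{proof}
Let $R(P)$ be the first of the two sums. We show that $\dent{P}$ and $R(P)$
have the same coefficient of $t^n$, by induction on $n$ and for all $P$ at
once. If $P$ is a value, its only run is empty, and the two series are equal.
Otherwise, grouping the runs by their first step gives
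\[
  R(P)=t\sum_{P\to_pP'}p\,R(P'),
\]
which is the equation~\eqref{eq:sound} satisfied by $\dent{P}$. So both series
have constant coefficient $0$, and their coefficients of $t^{n+1}$ are
$\sum p\,R(P')_n$ and $\sum p\,(\dent{P'})_n$. These are equal by the induction
hypothesis. The second identity follows by setting $t=1$ and using
Lemma~\ref{lem:erase}.
\end{proof}

\begin{theorem}[Adequacy]\label{th:adequacy}
For every closed term $M$ of type $1$, we have $\den{M}=\Halt(M)$. Moreover,
the coefficient of $t^n$ in $\dent{M}$ is the probability that $M$ halts after
exactly $n$ steps.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:values}, a value closure of type $1$ is $[q,\Skip]$, where
$q$ is a complex number of modulus $1$. Its series and its denotation are both
$1$. Theorem~\ref{th:runs}, applied to $[1,M]$, gives
$\dent{M}=\sum_rp(r)\,t^{n(r)}$ and $\den{M}=\sum_rp(r)$.
\end{proof}

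\section{Conclusion}

We have derived the adequacy theorem of~\cite{PSV} from a single soundness
calculation, carried out over power series. Both inequalities are obtained at
once, and the proof contains no induction on types. Since it never subtracts
or cancels, the infinite elements of the model need no special treatment.
Entanglement needs none either: it enters only through the identity
$\widehat K\otimes\id=\widehat{K\otimes\id}$ in the congruence case.

The argument also shows where the choice of fixed point matters. Soundness
uses only the equation~\eqref{eq:fix}. The construction of $Y$ as the supremum
of its iterates is what makes it commute with setting $t=1$, and this is what
ties the step count to the original model.

\end{document}
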